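# The Vlasov–Poisson–Boltzmann system with cutoff soft potentials: global solutions for rough data of large amplitude with polynomial tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence and decay for the one-species Vlasov–Poisson–Boltzmann system in $\mathbb R^3$, for all cutoff soft potentials. The initial perturbation of the Maxwellian need only be bounded, with a polynomial velocity weight, and small in a weighted $L^2$ norm that includes the field. It may be discontinuous and of arbitrarily large amplitude, and it need not be integrable in $x$. The solution is unique if the datum has one derivative, of any size, in a weighted $L^p$ space with $p>3$.

## 1. Introduction

For $x,v\in\mathbb R^3$ consider
$$\partial_tF+v\cdot\nabla_xF+E\cdot\nabla_vF=Q(F,F),\qquad E=\nabla\Delta^{-1}\Big(\int F\,dv-1\Big),$$
where
$$Q(F,G)=\iint|v-v_*|^\gamma q(\cos\vartheta)\big(F(v_*')G(v')-F(v_*)G(v)\big)\,d\omega\,dv_*=:Q^+(F,G)-\nu_FG .$$
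Here $v'=v-((v-v_*)\cdot\omega)\omega$, $v_*'=v+v_*-v'$, and $\vartheta$ is the angle between $v-v_*$ and $\omega\in\mathbb S^2$. Throughout, $-3<\gamma<0$, and $q$ is even and satisfies Grad's condition $0<q(c)\le C|c|$ for $c\ne0$.

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $F=\mu+f$ and $D_t=\partial_t+v\cdot\nabla_x+E\cdot\nabla_v$. Write $[g,\psi]=\int g\psi\,dv$, $\rho=[f,1]$ and $j=[f,v]$. The system becomes
$$D_tf=\mathcal Lf+Q(f,f)+E\cdot v\mu,\qquad E=\nabla\Delta^{-1}\rho, \tag{1}$$
with $\mathcal Lf=Q(\mu,f)+Q(f,\mu)=-\nu f+Kf$ and $\nu=\nu_\mu\simeq\langle v\rangle^\gamma$.

Let $\Pi$ be the orthogonal projection of $L^2(\mu\,dv)$ onto $\operatorname{span}\{1,v,|v|^2\}$. Its transpose $P$ with respect to $[\cdot,\cdot]$ is the macroscopic projection. Put $\|g\|_{p,l}=\|\langle v\rangle^lg\|_{L^p(\mathbb R^6)}$, and call this space $L^p_l$.

For $k\ge10$, a *$k$-solution* on $[0,T]$ is a distributional solution of (1) with
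$$f\in L^\infty(0,T;L^\infty_k)\cap C([0,T];L^2_{k-4}),\qquad E\in C([0,T];L^2).$$
A *solution* means a $10$-solution.

### Previous results

Duan, Yang and Zhao [10] proved global existence for $-2\le\gamma<0$ and neutral data. Xiao, Xiong and Zhao [19] covered $-3<\gamma<0$ without neutrality. To my knowledge, theirs is the best previous result for this Cauchy problem. They assume that $\mu^{-1/2}f_0$ is small in a Gaussian-weighted $H^N(\mathbb R^6)$, $N\ge4$, and in a weighted $L^2_vL^1_x$. They obtain the $L^2$ rate $t^{-1/4}$ for the solution and $t^{-3/4+\eta}$, $\eta>0$, for its microscopic part, together with rates for derivatives.

Some of these hypotheses have been relaxed in other settings.

- Small-amplitude solutions with Gaussian tails and one derivative were constructed in bounded domains in [4, 17].
- For the regularizing non-cutoff and Landau operators, small low-regularity data are treated in [6]. Small $H^2$ data with polynomial tails on the torus are treated in [3].
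- Large amplitudes are treated in [14] for the two-species system on the torus, under near-neutrality and small-entropy conditions.
- For the Boltzmann equation without a field, large amplitudes are treated in [8, 9, 15], and with polynomial tails on the torus in [2].
- Also without a field, the loss $\eta$ in the microscopic rate was recently removed in [16], for small $H^4$ data.

### The result

**Theorem 1.** There is $k_0$, depending only on $q$, such that for every $k\ge k_0$ and every $M>0$ there is $\varepsilon>0$ with the following property. Suppose
$$\mu+f_0\ge0,\qquad\|f_0\|_{\infty,k}\le M,\qquad\|f_0\|_{2,k}+\|E_0\|_2\le\varepsilon .$$

(i) There is a global solution with $\mu+f\ge0$. With $l=k-22$ and $\sigma=0$, it satisfies
$$\begin{aligned}\|f(t)\|_{2,l}+\|E(t)\|_2&\le C(1+t)^{-\sigma/2},\\ \|(I-P)f(t)\|_{2,l}+\|\rho(t)\|_2&\le C(1+t)^{-\sigma/2-1/2},\\ \|f(t)\|_{\infty,l}+\|E(t)\|_\infty&\le C(1+t)^{-\sigma/2-3/4}.\end{aligned}\tag{2}$$

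(ii) The bounds (2) hold for every $\sigma\in(0,3/2]$ such that
$$\sup_{0<r\le1}r^{-2\sigma}\int_{|\xi|\le r}\big(\|\langle v\rangle^k\hat f_0(\xi)\|_{L^2_v}^2+|\hat E_0(\xi)|^2\big)\,d\xi<\infty .$$
This quantity need not be small.

(iii) If $\nabla_{x,v}f_0\in L^p_6$ for some $p\in(3,\infty)$, with a norm of any size, then this regularity persists and the solution is unique.

Since $H^4(\mathbb R^6)\subset L^\infty\cap W^{1,4}$, the data of [19] satisfy all these hypotheses, with $\sigma=1/2$. Theorem 1 removes four restrictions of [19] at once.

1. No derivative is needed for existence, and one derivative of any size gives uniqueness.
2. Gaussian tails are replaced by polynomial tails.
3. The amplitude is arbitrary. For example, the datum $F_0=\mathbf 1_{|x|>r}\,\mu$, which contains vacuum, is allowed for small $r$.
4. No $L^1_x$ condition is needed.

For $\sigma=1/2$, the microscopic rate in (2) is $t^{-3/4}$, with no loss.

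The norms in (2) are polynomially weighted and contain no derivatives. I make no claim about decay of derivatives, or about uniqueness for merely bounded data. The exponent $k_0$ is not optimized.

### Method

We use the splitting idea of Gualdani–Mischler–Mouhot [11] and Guo's $L^2$–$L^\infty$ iteration [13]. Large amplitudes are controlled through $\int|f|\,dv$, an idea of [8]. Three further ingredients handle the field.

- The iteration needs a dispersion estimate of Bardos–Degond type [1], but $E$ is not Lipschitz. We obtain one from the maximal-function technique of Crippa–De Lellis [5] and a stopping time (Lemma 5).
- With polynomial weights, the non-integrable decay $\|E\|_\infty\lesssim t^{-3/4}$ suffices for all $\gamma>-3$ (Lemma 4).
- At low frequency we move $\nabla_v$ onto the adjoint linear flow. We then remove the Joule term $E\cdot j$, which decays too slowly for $L^2$ data, by a normal form (Section 7).

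## 2. The collision operator

Estimates related to those of this section appear in [2]. We need them uniformly over a class of weights.

Let $\mathcal W(l,l')$ be the set of positive radial functions $W$ with
$$(\langle v\rangle/\langle u\rangle)^{l}\le W(v)/W(u)\le(\langle v\rangle/\langle u\rangle)^{l'}\qquad\text{for }|v|\ge|u| .$$
In proofs we normalize $W(0)=1$. A superscript $\mathsf t$ denotes the transpose. For an integral operator $K$, we write $|K|$ for the operator with kernel $|K(v,u)|$.

Set $\alpha=(1-\gamma)/2<2$. By Carleman's representation, the gain operator for $q(c)=|c|/2$ is
$$Q^\sharp(g,h)(v)=\int_{\mathbb R^3}\frac{dy}{|y|}\int_{y^\perp}\frac{g(v+z)\,h(v+y)}{(|y|^2+|z|^2)^{\alpha}}\,dz .$$
The measure here is $\delta(y\cdot z)\,dy\,dz$, so $Q^\sharp$ is symmetric. Define
$$\mathcal T_kh=Q^\sharp(\langle\cdot\rangle^{-k},h)+\langle v\rangle^{-k}\,(|\cdot|^\gamma*h).$$
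If $k\ge4$ and $|g|\le\langle v\rangle^{-k}$, Grad's condition gives
$$|Q^+(g,h)|+|Q^+(h,g)|+|\nu_hg|\lesssim\mathcal T_k|h|,\qquad|\nu_g|\lesssim\nu. \tag{3}$$
In particular $|K|\lesssim\mathcal T_k$ for every $k$.

**Lemma 1.** Let $k\ge4$.

(a) $\mathcal T_k(1/W)\lesssim\nu/W$, uniformly for $W\in\mathcal W(4,k)$.

(b) $\mathcal T_k^{\mathsf t}W\lesssim\nu W$, uniformly for $W\in\mathcal W(4,k-4)$.

(c) The kernel of $\mathcal T_k$ is $O(1+|v-u|^{-1-\alpha})$. There is $\kappa\in(0,1)$ such that $|h|\le\langle v\rangle^{-k}$ implies $\mathcal T_k|h|\lesssim\langle v\rangle^{-k}\|h\|_{L^1_v}^\kappa$.

Consequently $\mathcal T_k$ is bounded on $L^\infty_l$ for $4\le l\le k$. By interpolation it is bounded on every $L^p_l$ for $4\le l\le k-4$.

*Proof.* We use repeatedly that $|\cdot|^{-b}*\langle\cdot\rangle^{-4}\lesssim\langle v\rangle^{-b}$ for $0<b<3$. This already handles the convolution term in (a) and (b).

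(a) Since $\langle v\rangle^{-k}\le1/W$, it suffices to bound $Q^\sharp(1/W,1/W)$. For $y\perp z$ we have $|v+y|^2+|v+z|^2\ge|v|^2$. By symmetry we may therefore assume $|v+y|^2\ge|v|^2/2$. Then $W(v+y)\gtrsim W(v)(1+|y|/\langle v\rangle)^4$. Using $|y|^2+|z|^2\ge|y||z|$, we get
$$W(v)\,Q^\sharp(1/W,1/W)\lesssim\int\frac{dz}{|z|^{1+\alpha}\langle v+z\rangle^4}\int_{z^\perp}\frac{dy}{|y|^\alpha(1+|y|/\langle v\rangle)^4}\lesssim\langle v\rangle^{-1-\alpha}\langle v\rangle^{2-\alpha}=\langle v\rangle^\gamma .$$

(b) The pre-post collisional change of variables gives
$$[Q^\sharp(g,h),W]=\tfrac12\iiint|v-v_*|^\gamma|\cos\vartheta|\,g(v_*)h(v)W(v')\,d\omega\,dv_*\,dv. \tag{4}$$
Since $\langle v'\rangle\le\langle v\rangle\langle v_*\rangle$, we have $W(v')\le W(v)\langle v_*\rangle^{k-4}$, and (b) follows.

(c) The kernel bound follows from $\int_{y^\perp}|z|^{-\alpha}\langle v+z\rangle^{-4}dz\lesssim1$. Splitting at $|v-u|=\|h\|_{L^1_v}^{1/3}$ gives $\mathcal T_k|h|\lesssim\|h\|_{L^1_v}^{(2-\alpha)/3}$. By (a), also $\mathcal T_k|h|\lesssim\langle v\rangle^{\gamma-k}$. Since $\gamma<0$, a geometric mean of these two bounds gives the claim. ∎

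Call an operator *elementary* if it is a finite sum $h\mapsto\sum_i\varphi_i\,[h,\psi_i]$ with $\varphi_i,\psi_i\in C_c^\infty(\mathbb R^3)$.

**Lemma 2.** There is $l_0\ge5$, depending only on $q$, such that for each $k\ge l_0+4$ one can write $K=A+K_1$, with $A$ elementary and
$$|K_1|(1/W)\le\frac{\nu}{2W}\quad(W\in\mathcal W(l_0,k)),\qquad|K_1|^{\mathsf t}W\le\frac{\nu W}2\quad(W\in\mathcal W(l_0,k-4)). \tag{5}$$
Moreover, for all $R,\eta>0$ there is an elementary $A'$ with $|(K_1-A')h|\le\eta\sup_u\langle u\rangle^5|h(u)|$ on $|v|\le R$.

*Proof.* **Large velocities.** For $h\ge0$ we have $|K|h\le C_qQ^\sharp(\mu,h)+C_q\,\mu\,(|\cdot|^\gamma*h)$. We estimate $W|K|(1/W)$ and $W^{-1}|K|^{\mathsf t}W$ as $|v|\to\infty$. All errors below are uniform in $W$.

The convolution term contributes $o(\nu)$ to both quantities. In $Q^\sharp(\mu,\cdot)$, let $u$ denote the argument of $\mu$. Where $|u|>|v|^{1/2}$ we have $\mu(u)\le o(1)\langle u\rangle^{-k}$, so this region contributes $o(\nu)$ by Lemma 1.

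Now let $|u|\le|v|^{1/2}$. For $y\perp u-v$,
$$|v+y|^2=|v|^2+|y|^2+2y\cdot u=(1+o(1))(|v|^2+|y|^2).$$
So the contribution to $WQ^\sharp(\mu,1/W)$ is at most
$$(1+o(1))|v|^{\gamma-2}\int_{\mathbb R^2}\Big(1+\frac{|y|^2}{|v|^2}\Big)^{-l_0/2}dy=\Big(\frac{2\pi}{l_0-2}+o(1)\Big)|v|^\gamma .$$
In (4), with $v_*=u$, we have $|v'-u|=|v-u|\sin\vartheta$. Hence $W(v')/W(v)\le\sin^{l_0}\vartheta+o(1)$, and the contribution to the transposed quantity is at most $(\frac{2\pi}{l_0+2}+o(1))|v|^\gamma$.

Since $\nu/|v|^\gamma\to\int q\,d\omega>0$, we can choose $l_0$, and then $R$, so that $K$ satisfies both inequalities (5) for $|v|\ge R$, with $1/4$ in place of $1/2$.

**Bounded velocities.** The kernel of $K$ is continuous off the diagonal. Indeed, after rescaling $z$ in Carleman's representation, each gain term has a kernel of the form
$$|y|^\gamma\int_{y^\perp}\beta(|z|)\,\mu(v+|y|z)\,dz,\qquad y=u-v,$$
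with $\beta$ bounded.

Let $\zeta(v,u)\in[0,1]$ be continuous, compactly supported off the diagonal, and equal to $1$ where $|u|,|v|\le R'$ and $|u-v|\ge1/R'$. For $|v|\le R$, the left sides of (5), computed for the kernel $(1-\zeta)K$, tend uniformly to zero as $R'\to\infty$. Near the diagonal this follows from Lemma 1(c). The regions $|u|>R'$ contribute at most $|K|(\langle\cdot\rangle^{-4})/R'$ and $|K|^{\mathsf t}(\langle\cdot\rangle^{k+1})/R'$, and both are $O(1/R')$ by Lemma 1.

So for large $R'$, the kernel $(1-\zeta)K$ satisfies (5) everywhere with constant $1/4$. Finally, approximate $\zeta K$ uniformly by elementary kernels supported in a fixed ball. This gives $A$. The same approximation proves the last assertion. ∎

## 3. Local theory

If $\rho\in L^2\cap L^\infty$, then $E=\nabla\Delta^{-1}\rho$ is log-Lipschitz, and
$$\|\nabla E\|_2=\|\rho\|_2,\qquad\|E\|_\infty\lesssim\|\rho\|_2^{2/3}\|\rho\|_\infty^{1/3}. \tag{6}$$
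All fields below are continuous and have this form, with $\rho$ bounded in $L^2\cap L^\infty$ on finite time intervals.

The characteristics $(X,V)(s;t,x,v)$ are therefore unique and preserve Lebesgue measure. Distributional solutions of $D_tg=S$ are given by integration along them [7]. For a $k$-solution and $l\le k$, the function $D_t(\langle v\rangle^lf)$ is bounded, so $\|f(t)\|_{\infty,l}$ is continuous in $t$. So is $\|E(t)\|_\infty$, by (6).

**Lemma 3.** Let $k\ge10$ and $\|f_0\|_{\infty,k}+\|f_0\|_{2,k-4}+\|E_0\|_2\le M$.

(a) A $k$-solution exists on an interval whose length depends only on $M$ and $k$.

(b) As long as $t\le T$ and $\|f\|_{\infty,k}+\|E\|_\infty\le M_1$, a $k$-solution can be continued, and
$$\|f(t)\|_{2,k-4}+\|E(t)\|_2\le C(M_1,T)\big(\|f_0\|_{2,k-4}+\|E_0\|_2\big).$$

(c) If $\mu+f_0\ge0$, then $\mu+f\ge0$.

(d) If $\nabla_{x,v}f_0\in L^p_6$ with $3<p<\infty$, then on any $[0,T]$ there is at most one solution, and it satisfies $\nabla_{x,v}f\in L^\infty(0,T;L^p_6)$.

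*Proof.* (a) Let $\mathcal C$ be the set of fields $E=\nabla\Delta^{-1}\rho$ on $[0,T]$ with
$$E(0)=E_0,\qquad\|\rho(t)\|_{L^2\cap L^\infty}\le C_1M,\qquad\|E(t)-E(s)\|_2\le C_1M|t-s| .$$
This set is convex. It is compact for locally uniform convergence, by Arzelà–Ascoli and weak compactness of the densities.

Given $E\in\mathcal C$, solve the first equation of (1) by Picard iteration along characteristics in $L^\infty_t(L^\infty_k\cap L^2_{k-4})$. By (3) and Lemma 1, for small $T$ the iteration converges uniformly in $E$, to a limit $f$ of norm at most $4M$.

Set $\tilde E=\nabla\Delta^{-1}[f,1]$. Conservation of mass gives $\partial_t\tilde E=-\nabla\Delta^{-1}\operatorname{div}j$. Hence $\tilde E\in\mathcal C$ if $C_1$ is a large absolute constant.

If $E_n\to E$ in $\mathcal C$, the flows converge locally uniformly, by uniqueness of characteristics. They preserve measure, so by induction and Lemma 1(c) each Picard iterate converges in $L^1_{\rm loc}$. Hence $f_n\to f$ in $L^1_{\rm loc}$, and $\tilde E_n\to\tilde E$. The Schauder–Tychonoff theorem gives a fixed point.

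(b) Use Lemma 1, the bound $\|\partial_tE\|_2\le\|j\|_2$, and Gronwall's inequality. Then apply (a).

(c) The negative part of $F$ satisfies $F_-\le|f|$ and
$$D_tF_-\le|\nu_F|F_-+Q^+(F_-,|F|)+Q^+(|F|,F_-).$$
Gronwall's inequality in $L^\infty_k$ gives $F_-=0$.

(d) First let $f,f'$ be solutions with the same datum, and suppose $\nabla_vf\in L^\infty_tL^p_6$. The difference $w=f'-f$ solves
$$D_t'w=\mathcal Lw+Q(f',w)+Q(w,f)+(E'-E)\cdot(v\mu-\nabla_vf),$$
where $D_t'$ is the transport operator of $E'$. By Hölder's and Sobolev's inequalities, the last term is bounded in $L^2_4$ by
$$C\|E'-E\|_{H^1}\lesssim\|w(t)\|_{2,4}+\int_0^t\|w\|_{2,4}\,ds .$$
Gronwall's inequality gives $w=0$.

Next, $Q$ commutes with translations, so it obeys the Leibniz rule. Differentiating (1) and using Lemma 1 gives
$$\|\nabla_{x,v}f(t)\|_{p,6}\le\|\nabla_{x,v}f_0\|_{p,6}+C\int_0^t(1+\|\nabla E\|_\infty)(1+\|\nabla_{x,v}f\|_{p,6})\,ds, \tag{7}$$
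where $C$ depends only on undifferentiated norms. We also have the standard bound
$$\|\nabla E\|_\infty\lesssim(1+\|\rho\|_{L^2\cap L^\infty})\log(2+\|\nabla\rho\|_p).$$

Add to $\mathcal C$ the closed convex constraint $\|\nabla\rho(t)\|_p\le C_1(1+\|\nabla_{x,v}f_0\|_{p,6})$. The flows are then Lipschitz, and the estimate behind (7) applies to the Picard iterates. So the smaller set is invariant for a short time, and a regular solution exists locally.

By the first step, this regular solution coincides with any given solution. By (7) and the logarithmic bound, its gradient cannot blow up on $[0,T]$. ∎

## 4. A dissipative propagator

Fix $k\ge l_0+4$ and the splitting of Lemma 2. Let $\mathcal B(t,x)$ be linear operators in $v$, and assume
$$\|E(t)\|_\infty\le\delta(1+t)^{-3/4},\qquad\|\nabla E(t)\|_2\le\delta,\qquad|\mathcal Bh|\le\delta(\mathcal T_k|h|+\nu|h|). \tag{8}$$
Let $U_0(t,s)$ be the propagator of $D_t+\nu$, and $U(t,s)$ that of $D_t+\nu-K_1-\mathcal B$. For functions of $v$ alone, put $|y|_l=\sup_v\langle v\rangle^{-l}|y(v)|$.

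**Lemma 4.** Let $\delta$ be small, $n\ge0$, $l\ge l_0$ and $l+3n\le k-4$.

(a) $\|U(t,s)g\|_{p,l}\lesssim(1+t-s)^{-n}\|g\|_{p,l+3n}$ for $1\le p\le\infty$.

(b) If $(D_t+\nu-K_1-\mathcal B)h=S$, then $\|h(t)\|_{\infty,k}\lesssim\|h(0)\|_{\infty,k}+\sup_{s\le t}\|S(s)\|_{\infty,k+3}$.

(c) $|e^{t(-i\xi\cdot v-\nu+K_1^{\mathsf t})}y|_{l+3n}\lesssim(1+t)^{-n}|y|_l$, uniformly in $\xi\in\mathbb R^3$.

*Proof.* For a small $c>0$, set
$$W(t,v)=\langle v\rangle^l\big(\langle v\rangle^3+c(t-s)\big)^n\exp\Big(-\int_s^t(1+\tau)^{-9/8}d\tau\Big)\in\mathcal W(l,l+3n).$$
Young's inequality gives
$$(1+t)^{-3/4}\langle v\rangle^{-1}\le(1+t)^{-9/8}+\langle v\rangle^{-3}.$$
Hence $D_t\log W\le(nc+k\delta)\langle v\rangle^{-3}\le\nu/8$. For a solution $h$ with source $S$, it follows that
$$D_t(W|h|)+\tfrac78\nu W|h|\le W\big(|K_1|+\delta\mathcal T_k+\delta\nu\big)|h|+W|S| .$$

By Lemmas 1 and 2, the first term on the right has integral at most $\frac34\iint\nu W|h|$. It is also pointwise at most $\frac34\nu\|Wh\|_\infty$.

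For $S=0$, integration therefore gives $\|Wh(t)\|_1\le\|Wh(s)\|_1$. Integration along characteristics gives
$$\sup\|Wh\|_\infty\le\max\big\{\|Wh(s)\|_\infty,\ \tfrac67\sup\|Wh\|_\infty+C\sup\|WS/\nu\|_\infty\big\},$$
with suprema over $[s,t]$. This proves (a) for $p=1,\infty$, and the remaining $p$ follow by interpolation.

The $L^\infty$ argument needs only $W\in\mathcal W(l_0,k)$. Taking $l=k$ and $n=0$ gives (b). The $L^1$ argument also applies to $-i\xi\cdot v-\nu+K_1$ on functions of $v$, and (c) is its dual statement. ∎

## 5. Dispersion in a non-Lipschitz field

**Lemma 5.** Let $R,T>0$, and assume $\|E(\tau)\|_\infty\le\delta$ and $\|\nabla E(\tau)\|_2\le\delta$, with $\delta\le1/64$. Fix $t$. For almost every $x$, and every $s\ge0$ with $0<t-s\le T$, there is a set $\Gamma_s\subset B_R$ such that $|B_R\setminus\Gamma_s|\le C_{R,T}\,\delta^{1/2}$ and
$$\int_{\Gamma_s}g\big(X(s;t,x,v)\big)\,dv\le\frac{1}{(1-4\delta^{1/2})^3(t-s)^3}\int_{\mathbb R^3}g\qquad\text{for all Borel }g\ge0. \tag{9}$$

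*Proof.* Let $\Lambda(\tau,\cdot)$ be a suitable constant multiple of the Hardy–Littlewood maximal function of $|\nabla E(\tau)|$. Then $\|\Lambda(\tau)\|_2\lesssim\delta$, and
$$|E(\tau,y)-E(\tau,y')|\le|y-y'|\,\big(\Lambda(\tau,y)+\Lambda(\tau,y')\big).$$
This standard inequality (see [5]) holds at all Lebesgue points of $E(\tau)$, hence everywhere.

Write $X(\tau,v)=X(\tau;t,x,v)$ and $\eta=\delta^{1/2}$. Define
$$I(s,v)=\int_s^t(t-\tau)\,\Lambda(\tau,X(\tau,v))\,d\tau,\qquad\Gamma_s=\{v\in B_R:\ I(s,v)\le\eta\}.$$
The flow preserves measure. So, by Fubini's theorem, for almost every $x$ the function $I(\cdot,v)$ is finite, and hence continuous, for almost every $v$. Fix such an $x$.

**Proof of (9).** For $v,w\in\Gamma_s$, put $Z(\tau)=X(\tau,v)-X(\tau,w)$ and $\zeta=\sup_{s\le\tau<t}|Z(\tau)|/(t-\tau)<\infty$. Taylor's formula gives
$$|Z(\tau)+(t-\tau)(v-w)|\le\int_\tau^t(r-\tau)|Z''(r)|\,dr\le2\eta\zeta\,(t-\tau).$$
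Thus $\zeta\le2|v-w|$, and then $|Z(s)|\ge(1-4\eta)(t-s)|v-w|$. So $v\mapsto X(s,v)$ is injective on $\Gamma_s$, and its inverse has Lipschitz constant at most $((1-4\eta)(t-s))^{-1}$. This proves (9).

**The exceptional set.** For almost every $v\in B_R\setminus\Gamma_s$ there is $s_v>s$ with $I(s_v,v)=\eta$. Then $v\in\Gamma_\tau$ for all $\tau\ge s_v$. Using Cauchy–Schwarz and (9) at time $\tau$,
$$\eta\,|B_R\setminus\Gamma_s|\le\int_s^t(t-\tau)\int_{\Gamma_\tau}\Lambda(\tau,X(\tau,v))\,dv\,d\tau\le C_R\,\delta\int_s^t(t-\tau)^{-1/2}d\tau .\qquad∎$$

Fix a smooth radial function $\chi$, equal to $1$ on $B_1$ and supported in $B_2$. Let $\chi_N=\chi(D_x/N)$. These operators are bounded on every $L^p$, uniformly in $N$.

**Lemma 6.** Let $\varphi,\psi\in C_c^\infty(\mathbb R^3_v)$, $p\in\{2,\infty\}$ and $\eta>0$. Assume (8), and let $\varpi(t,s)$ be the norm on $L^p(\mathbb R^3_x)$ of the operator
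$$g\mapsto(1-\chi_N)\,[U(t,s)(g\varphi),\psi].$$
There are $N_0,\delta_0$ such that, for $N\ge N_0$, $\delta\le\delta_0$ and $0\le r\le3/2$,
$$\int_0^t\varpi(t,s)(1+s)^{-r}ds\le\eta\,(1+t)^{-r}.$$

*Proof.* We use this lemma only for $k\ge l_0+10$, which we assume. By Lemma 4, $\varpi\lesssim(1+t-s)^{-2}$ for every $p\in[1,\infty]$. So the regions $t-s<1/T$ and $t-s>T$ contribute $O(T^{-1/2})(1+t)^{-r}$.

It remains to show that, for fixed $T$, $\varpi=o(1)$ uniformly for $1/T\le t-s\le T$, as $N\to\infty$ and $\delta\to0$. By interpolation with $p=1$, we may take $p=\infty$. Let $|g|\le1$, $\operatorname{supp}\psi\subset B_R$ and $\tau=t-s$.

**Step 1: the claim with $U_0$ in place of $U$.** We have $|V(s)-v|\le\delta T$ and $|X(s)-x+\tau v|\le\delta T^2$. With $w=\varphi\psi e^{-\tau\nu}$, this gives
$$[U_0(t,s)(g\varphi),\psi](x)=\int_{\Gamma_s}w(v)\,g(X(s,v))\,dv+o(1).$$
Treating $w_+$ and $w_-$ separately, we may assume $w\ge0$. Put $m_0(y)=\tau^{-3}w((x-y)/\tau)$.

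By (9) and the uniform continuity of $w$, the image of the measure $w\mathbf 1_{\Gamma_s}dv$ under $X(s,\cdot)$ has a density
$$m\le(1+o(1))\,m_0+o(1)\mathbf 1_{B(x,TR+1)} .$$
Also $\int m=\int m_0-o(1)$, by Lemma 5. Therefore
$$\int|m-m_0|=2\int(m-m_0)_++\int(m_0-m)=o(1).$$
So the operator differs by $o(1)$ from convolution with $\tau^{-3}w(\cdot/\tau)$. For $1/T\le\tau\le T$ these kernels form a compact subset of $L^1$. On that subset $1-\chi_N$ tends to zero uniformly.

**Step 2: the claim for $U$.** We use
$$U(t,s)=U_0(t,s)+\int_s^tU_0(t,s')(K_1+\mathcal B)U(s',s)\,ds' .$$
The function $U(s',s)(g\varphi)$ is bounded in $L^\infty_{l_0}$, so the term with $\mathcal B$ is $O(\delta T)$.

After pairing with $\psi$, only the values of $K_1U(s',s)(g\varphi)$ on $|v|\le R+1$ matter. By Lemma 2 we may replace $K_1$ by an elementary operator, with an arbitrarily small error. The integrand is then a finite sum of terms $[U_0(t,s')(g_i\varphi_i'),\psi]$ with $g_i$ bounded. Step 1 applies to these terms, except on an arbitrarily short interval near $s'=t$, where they are bounded. ∎

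## 6. The adjoint linearized flow

From now on $k\ge l_0+46$ and $l_1=l_0+30$. In this section $0<|\xi|\le2N$, and constants may depend on $N$.

The transpose of $\mathcal L$ is
$$Ly=\iint|v-v_*|^\gamma q\,\mu(v_*)\big(y(v')+y(v_*')-y(v)-y(v_*)\big)\,d\omega\,dv_* ,$$
and $\mathcal L(\mu y)=\mu Ly$. The commutator $\partial_{v_i}L-L\partial_{v_i}$ is given by the same formula with $\partial_i\mu$ in place of $\mu$. Both operators are bounded in each norm $|\cdot|_l$, $l\ge0$.

So $L$ is bounded on the space $\mathcal Y$ with norm $|y|_{l_1}+|\nabla y|_{l_1}$. Multiplication by $e^{-it\xi\cdot v}$ is also bounded on $\mathcal Y$. The linear equations below therefore have solutions that are bounded in $\mathcal Y$ on finite time intervals.

Let $\|\cdot\|_\mu$ be the norm of $L^2(\mu\,dv)$. Put
$$\bar y=[\mu,y],\qquad Jy=y+\bar y/|\xi|^2,\qquad\|y\|_\xi=\|y\|_\mu+|\bar y|/|\xi| .$$
The linearization of (1) at frequency $\xi$, written for $\hat f=\mu y$, is
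$$\partial_ty+i\xi\cdot v\,Jy=Ly. \tag{10}$$

We quote two known linear facts.

- **Coercivity** [12]. We have $-\operatorname{Re}(Ly,y)_\mu\gtrsim\|\nu^{1/2}(I-\Pi)y\|_\mu^2$.
- **Lyapunov functionals** ([18, Lemma 2.5], restated as Lemma A.2 in the arXiv version of [19]). For $n\ge0$ there are functionals $\mathcal E_n\simeq\|\langle v\rangle^{|\gamma|n/2}y\|_\mu^2+|\bar y|^2/|\xi|^2$ such that solutions of (10) satisfy, for $n\ge1$,
$$\frac d{dt}\mathcal E_n+\frac{c_n|\xi|^2}{1+|\xi|^2}\,\mathcal E_{n-1}\le0 .$$

Define
$$G_\iota(t)=|\xi|^\iota(1+|\xi|^2t)^{-3},\qquad H_\iota(t)=G_{\iota+1}(t)+(1+t)^{-3}.$$
Since $\mathcal E_7$ is nonincreasing and $\mathcal E_1\lesssim\mathcal E_0^{6/7}\mathcal E_7^{1/7}$, the second fact gives
$$\|y(t)\|_\xi\lesssim G_0(t)\big(|y(0)|_3+|\bar y(0)|/|\xi|\big). \tag{11}$$

**Lemma 7.** Let $y$ solve (10), with $|y_0|_3+|\nabla y_0|_3+|\bar y_0|/|\xi|\lesssim1$, and let $z=(I-\Pi)y$. Then
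$$\|\Pi y(t)\|_\xi\lesssim G_\iota(t),\qquad\|z(t)\|_{\mathcal Y}\lesssim H_\iota(t)$$
with $\iota=0$. If $\Pi y_0=0$, the same bounds hold with $\iota=1$.

*Proof.* Each function $\Omega\in\{1,G_\iota,H_\iota\}$ satisfies $\Omega(s)\lesssim(1+t-s)^3\Omega(t)$ for $s\le t$. Hence $\int_0^t(1+t-s)^{-5}\Omega(s)\,ds\lesssim\Omega(t)$. Together with Lemma 4(c) for $n=5$, this gives the following principle.

(P) *Let $\Omega\in\{1,H_\iota\}$ and $l\in\{l_0,l_0+15\}$. Suppose $\partial_tw+i\xi\cdot v\,w=Lw+S$, with $|w(0)|_l\lesssim1$ and $|S|_l+|A^{\mathsf t}w|_l\lesssim\Omega$. Then $|w|_{l+15}\lesssim\Omega$.*

Since $A$ is elementary, integration by parts also gives
$$|A^{\mathsf t}w|_l+|A^{\mathsf t}\nabla w|_l\lesssim\|w\|_\mu. \tag{12}$$

**Step 1: the microscopic flow.** Suppose
$$\partial_tw+(I-\Pi)(i\xi\cdot v\,w)=Lw,\qquad\Pi w(0)=0,\qquad|w(0)|_3\lesssim1 .$$
Then $\Pi w=0$ for all times, and coercivity gives $\frac d{dt}\|w\|_\mu^2\le-c\|\nu^{1/2}w\|_\mu^2$.

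Apply (P) with $S=\Pi(i\xi\cdot v\,w)$ and $\Omega=1$. It gives $|w|_{l_0+15}\lesssim1$, and hence $\|\nu^{-5}w\|_\mu\lesssim1$. By Hölder's inequality, $\|w\|_\mu\lesssim\|\nu^{1/2}w\|_\mu^{10/11}$. Therefore $\|w(t)\|_\mu\lesssim(1+t)^{-5}$.

**Step 2: the macroscopic part.** For $\iota=0$, use (11). If $\Pi y_0=0$, let $w$ be as in Step 1 with $w(0)=y_0$. Then $y-w$ solves (10) with zero datum and source $-\Pi(i\xi\cdot v\,w)$.

This source has size $O(|\xi|(1+t)^{-5})$. Its mean is zero, because $[\mu v,w]=0$. So (11) and Duhamel's formula give $\|y-w\|_\xi\lesssim G_1$. Finally, $\Pi y=\Pi(y-w)$.

**Step 3: the microscopic part.** Since $(I-\Pi)v=0$,
$$\partial_tz+(I-\Pi)(i\xi\cdot v\,z)-Lz=-(I-\Pi)(i\xi\cdot v\,\Pi y).$$
The right side is a cubic polynomial with coefficients $O(G_{\iota+1})$. Step 1 and Duhamel's formula give $\|z\|_\mu\lesssim H_\iota$.

So $\partial_tz+i\xi\cdot v\,z-Lz$ is a cubic polynomial with coefficients $O(H_\iota)$. By (P) and (12), $|z|_{l_0+15}\lesssim H_\iota$.

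Now differentiate this equation in $v$. The source for $\nabla z$ consists of a polynomial, the term $-i\xi z$, and the commutator applied to $z$. All three are $O(H_\iota)$ in $|\cdot|_{l_0+15}$. A second use of (P) and (12) gives $|\nabla z|_{l_1}\lesssim H_\iota$. ∎

## 7. Small amplitude

Define
$$|g|_*=\sup_{\|\psi\|_{\mathcal Y}\le1}|[g,\psi]|,\qquad I_\sigma=\sup_{0<r\le1}r^{-\sigma}\big\|\,|\hat f_0|_*+|\hat E_0|\,\big\|_{L^2(|\xi|\le r)} .$$
Note that $|g|_*\lesssim\|\langle v\rangle^{l_1+2}g\|_{L^2_v}$.

**Theorem 2.** Let $k\ge l_0+46$. There is $\varepsilon_0(k)>0$ such that, if
$$\varepsilon:=\|f_0\|_{\infty,k}+\|f_0\|_{2,k-4}+\|E_0\|_2\le\varepsilon_0,$$
then a global $k$-solution exists, with $\sup_t\|f(t)\|_{\infty,k}\lesssim\varepsilon$. For every $\sigma\in[0,3/2]$, it satisfies (2) with $l=k-10$ and $C\lesssim\varepsilon+I_\sigma$. Moreover $I_0\lesssim\varepsilon$.

*Proof.* For $N\ge1$ to be chosen, set $m=\chi_NPf$ and $h=f-m$. Define
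$$n_0=\|f\|_{2,l}+\|E\|_2,\qquad n_{1/2}=\|h\|_{2,l}+\|\nabla_xm\|_{2,l}+\|\rho\|_2,\qquad n_{3/4}=\|f\|_{\infty,l}+\|E\|_\infty,$$
$$\mathcal N_\sigma=\sup_{t\le T}\sum_{a\in\{0,1/2,3/4\}}(1+t)^{\sigma/2+a}\,n_a(t).$$
Assume that a $k$-solution on $[0,T]$ satisfies
$$\mathcal N_0+\sup_{t\le T}\|f(t)\|_{\infty,k}\le\delta\le1. \tag{13}$$
Put $Y=\varepsilon+I_\sigma+\delta\mathcal N_\sigma$. Then
$$n_a\,n_{a'}\le Y(1+t)^{-\sigma/2-a-a'}. \tag{14}$$
We shall prove $\mathcal N_\sigma\lesssim Y$. In this proof, constants hidden in $\lesssim$ may depend on $N$, while constants written $C$ do not. Neither kind depends on $T$, $\delta$ or $\sigma$.

We have $[h,1]=(1-\chi_N)\rho$ and $[h,v]=(1-\chi_N)j$. The kernel of $\nabla\Delta^{-1}(1-\chi_{N/2})$ has $L^1$ norm $C/N$. Hence
$$\|(1-\chi_N)E\|_p\le CN^{-1}\|h\|_{p,l},\qquad p\in\{2,\infty\}. \tag{15}$$

**Step 1: duality and the normal form.** Let $y$ be as in Lemma 7, and write $\Pi y=\bar y+\beta\cdot v+\theta(|v|^2-3)$. The function $\psi=Jy$ solves
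$$\partial_t\psi=-i\xi\cdot v\,\psi+L\psi-i\xi\cdot[\mu v,\psi]/|\xi|^2 .$$
Since $\hat E=-i\xi\hat\rho/|\xi|^2$, this is the adjoint of the linearized equation. The nonlinearity $S=Q(f,f)-E\cdot\nabla_vf$ satisfies $[S,1]=0$. Therefore
$$[\hat f(t),Jy_0]=[\hat f_0,Jy(t)]+\int_0^t[\hat S(s),y(t-s)]\,ds,$$
and the collision invariants give
$$[\hat S,y]=[\widehat{Q(f,f)},z]+[\widehat{Ef},\nabla z]+\beta\cdot\widehat{E\rho}+2\theta\,\widehat{E\cdot j}.$$

The momentum equation is $\partial_tj+\operatorname{div}\Sigma=E+E\rho$, where $\Sigma=[f,v\otimes v]$. It gives $2E\cdot j=\partial_tb+b_1$, with $b=|\chi_Nj|^2$ and
$$b_1=2E\cdot(1-\chi_N)j+2\chi_Nj\cdot\big((1-\chi_N)E+\chi_N\operatorname{div}\Sigma-\chi_N(E\rho)\big).$$
In each product, the second factor is $O(n_{1/2})$ in $L^2$. For $\Sigma$ this follows by writing $f=m+h$.

So the function $S_1=|\hat b_1|+|\widehat{E\rho}|$ satisfies, by (14),
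$$\|S_1\|_{L^\infty_\xi}\lesssim n_0n_{1/2}\le Y(1+t)^{-\sigma/2-1/2},\qquad\|S_1\|_{L^2_\xi}\lesssim n_{3/4}n_{1/2}\le Y(1+t)^{-\sigma/2-5/4}. \tag{16}$$

Next set
$$S_2=|\hat b|+\int\langle v\rangle^{l_1}\big(|\widehat{Q(f,f)}|+|\widehat{Ef}|\big)\,dv .$$
By (4) and $|\cdot|^\gamma\in L^1+L^\infty$, we have $\|Q(f,f)\|_{1,l_1}\lesssim\|f\|_{2,l_1+2}^2$. By Lemma 1, $\|Q(f,f)\|_{2,l_1+2}\lesssim\|f\|_{\infty,l_1+6}\|f\|_{2,l_1+2}$. Since $l\ge l_1+6$,
$$\|S_2\|_{L^\infty_\xi}\lesssim n_0^2\le Y(1+t)^{-\sigma/2},\qquad\|S_2\|_{L^2_\xi}\lesssim n_0n_{3/4}\le Y(1+t)^{-\sigma/2-3/4}. \tag{17}$$

Integrate the term $\theta(t-s)\,\partial_s\hat b(s)$ by parts in $s$. From (10),
$$\theta'=-\tfrac i6\,\xi\cdot[\mu v(|v|^2-3),y],$$
because the constant $\bar y/|\xi|^2$ drops out by oddness. So $|\theta'|\lesssim H_\iota$. With $D=|\hat f_0|_*+|\hat E_0|+|\hat b(0)|$, Lemma 7 now gives
$$|[\hat f(t),Jy_0]|\lesssim\big(G_\iota(t)+(1+t)^{-3}\big)D+|\hat b(t)|+\int_0^t\big(G_\iota(t-s)S_1(s)+H_\iota(t-s)S_2(s)\big)\,ds. \tag{18}$$

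**Step 2: low frequencies.** Fix $\psi$ with $|\psi|_3+|\nabla\psi|_3<\infty$. Put $u=|[\hat f,\psi]|+|\hat E|$ and $u^\perp=|[\hat f,(I-\Pi)\psi]|$. With all norms taken over $|\xi|\le2N$, we claim
$$\begin{aligned}\|u\|_2&\lesssim Y(1+t)^{-\sigma/2},\\ \||\xi|u\|_2+\|u^\perp\|_2&\lesssim Y(1+t)^{-\sigma/2-1/2},\\ \|u\|_1&\lesssim Y(1+t)^{-\sigma/2-3/4}.\end{aligned}\tag{19}$$

The choices $y_0=\psi-\bar\psi/(1+|\xi|^2)$ and $y_0=|\xi|/(1+|\xi|^2)$ give $Jy_0=\psi$ and $Jy_0=1/|\xi|$. So $u$ is bounded by the right side of (18) with $\iota=0$, and $|\xi|u$ is bounded by it with $\iota=1$. The choice $y_0=(I-\Pi)\psi$ bounds $u^\perp$ with $\iota=1$.

Label the three lines of (19) by $a=0,\frac12,\frac34$. We estimate the terms of (18) in turn.

*Data and boundary terms.* Since $|\hat b(0)|\lesssim\varepsilon^2$ and $\sigma\le3/2$, we have $\|D\|_{L^2(|\xi|\le r)}\lesssim Yr^\sigma$ for $r\le2N$. Split into the ball $|\xi|\le(1+t)^{-1/2}$ and the dyadic annuli outside it. This bounds the data term by $Y(1+t)^{-\sigma/2-a}$. The term $\hat b(t)$ is covered by (17).

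*Times $s\le t/2$.* Use the $L^\infty_\xi$ bounds in (16) and (17). Measure $G_\iota$ and $H_\iota$ in $L^2$, $L^2$, $L^1$ in the three cases. Their norms are $O((1+t)^{-a-3/4})$ and $O((1+t)^{-a-5/4})$ respectively. Up to a constant, the contribution is at most
$$Y(1+t)^{-a}\int_0^t\Big(\frac{(1+s)^{-\sigma/2-1/2}}{(1+t)^{3/4}}+\frac{(1+s)^{-\sigma/2}}{(1+t)^{5/4}}\Big)ds\lesssim Y(1+t)^{-\sigma/2-a}.$$

*Times $s\ge t/2$.* Use the $L^2_\xi$ bounds. Measure $G_\iota$ and $H_\iota$ in $L^\infty$, $L^\infty$, $L^2$ in the three cases. At time $\tau=t-s$ their norms are $O((1+\tau)^{-a})$ and $O((1+\tau)^{-a-1/2})$. Up to a constant, the contribution is at most
$$Y(1+t)^{-\sigma/2}\int_0^t\Big(\frac{(1+\tau)^{-a}}{(1+t)^{5/4}}+\frac{(1+\tau)^{-a-1/2}}{(1+t)^{3/4}}\Big)d\tau\lesssim Y(1+t)^{-\sigma/2-a}.$$
This proves (19).

**Step 3: the remainder $h$.** Put $\mathcal Bg=Q(f,g)+Q(g,m)$. By (3) and (13), condition (8) holds with $C\delta$ in place of $\delta$. Since $\mathcal Lm=0$, $P\mathcal L=0$ and $PQ(f,f)=0$,
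$$(D_t+\nu-K_1-\mathcal B)h=Ah+(1-\chi_N)E\cdot v\mu+\mathcal R,$$
where
$$\mathcal R=Q(m,m)-v\cdot\nabla_xm-E\cdot\nabla_vm+\chi_NP(v\cdot\nabla_xf+E\cdot\nabla_vf).$$

Let $(p,r)$ be either $(2,\frac\sigma2+\frac12)$ or $(\infty,\frac\sigma2+\frac34)$. In both cases $r\le3/2$.

The linear terms of $\mathcal R$ are finite sums of functions $\partial_{x_i}\chi_N[f,\psi]$, with $\psi$ a polynomial of degree at most three, times Schwartz functions of $v$. They are controlled by (19). The quadratic terms are $O(n_{3/4}\|f\|_{p,l})$ in $L^p_k$. Hence $\|\mathcal R\|_{p,k}\lesssim Y(1+t)^{-r}$.

Write $A=\sum_i\varphi_i[\cdot,\psi_i]$, and set
$$Z_1=\sup_{t\le T}(1+t)^r\|h\|_{p,l},\qquad Z_2=\sup_{t\le T}(1+t)^r\sum_i\|[h,\psi_i]\|_p .$$
Duhamel's formula, Lemma 4(a) with $n=2$, and (15) give
$$h(t)=\int_0^tU(t,s)Ah(s)\,ds+h^\flat(t),\qquad\|h^\flat(t)\|_{p,l}\le\big(C_NY+CN^{-1}Z_1\big)(1+t)^{-r}. \tag{20}$$
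In particular,
$$Z_1\le CZ_2+CN^{-1}Z_1+C_NY .$$

To bound $Z_2$, split each moment by frequency. Its low-frequency part is
$$\chi_{N/2}[h,\psi_i]=\chi_{N/2}[f,(I-\Pi)\psi_i],$$
which is controlled by (19). For the high-frequency part, use (20) and Lemma 6. For $N$ large and $\delta$ small, this gives
$$Z_2\le\tfrac12Z_2+CN^{-1}Z_1+C_NY .$$
Now fix $N$ so large that the terms $N^{-1}Z_1$ can be absorbed. Then $Z_1\lesssim Y$.

**Step 4: closing the estimate.** Combine the bounds on $h$ with (15), (19) and the identity $\rho=\operatorname{div}\chi_NE+[h,1]$. This gives $\mathcal N_\sigma\lesssim Y$. Fixing $\delta$ small, we obtain
$$\mathcal N_\sigma\lesssim\varepsilon+I_\sigma,\qquad\text{and in particular}\qquad\mathcal N_0\lesssim\varepsilon .$$

Finally apply Lemma 4(b) to $f$ itself, with $\mathcal B=Q(f,\cdot)$ and source $Af+E\cdot v\mu$. It gives $\|f\|_{\infty,k}\lesssim\varepsilon+\mathcal N_0\lesssim\varepsilon$.

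So for small $\varepsilon_0$, assumption (13) improves to the same bound with $\delta/2$. The left side of (13) is continuous in $T$, and it is $O(\varepsilon)$ at $T=0$. Lemma 3 and a continuity argument finish the proof. ∎

## 8. Large amplitude: proof of Theorem 1

Take $k_0=l_0+58$. We show that the solution exists up to a time $T=T(M)$, at which Theorem 2 applies with $k-12$ in place of $k$.

Fix $T$ and $M_1$, to be chosen below. Consider a $k$-solution on a subinterval $[0,T']\subset[0,T]$ on which
$$\|f\|_{\infty,k}+\|E\|_\infty\le M_1. \tag{21}$$
Write $o(1)$ for quantities that tend to zero with $\varepsilon$, uniformly for fixed $M$, $M_1$ and $T$. Lemma 3(b) and (6) give
$$\|f\|_{2,k-4}+\|E\|_{H^1}+\|E\|_\infty=o(1). \tag{22}$$

In particular, for small $\varepsilon$, velocities change by at most $1$ along characteristics. Since $\nu\gtrsim\langle v\rangle^{-3}$,
$$\|U_0(t,s)g\|_{\infty,l}\le C(1+t-s)^{-n}\|g\|_{\infty,l+3n}\qquad(n=0,2;\ \ 0\le l\le k-3n). \tag{23}$$
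Here and below, $C$ and $C_M$ are independent of $T$ and $M_1$.

Put $f^0=U_0(t,0)f_0$ and $g=f-f^0$. By (23),
$$\|f^0\|_{\infty,k}\le CM,\qquad\|f^0\|_{\infty,k-6}+\|\nu_{f^0}\|_\infty\le CM(1+t)^{-2}. \tag{24}$$

**Step 1: velocity integrals of $g$ are uniformly small.** Let $\lambda(t,x)=\int|f|\,dv$. This function is bounded, and $\|\lambda(t)\|_2=o(1)$. By (3) and Lemma 1(c),
$$|(D_t+\nu)g|=|Kf+Q^+(f,f)-\nu_ff+E\cdot v\mu|\le C(M_1)\langle v\rangle^{-k}\big(\lambda^\kappa+|E|\big).$$
Hence, for almost every $x$,
$$\int|g(t,x,v)|\,dv\le o(1)+C(M_1)\int_0^t\!\!\int\langle v\rangle^{-k}\lambda^\kappa\big(s,X(s;t,x,v)\big)\,dv\,ds .$$

The regions $|v|>R$ and $t-s<1/R$ contribute at most $C(M_1,T)/R$. On the remaining region apply Lemma 5, in which $\delta=o(1)$ by (22). The set $B_R\setminus\Gamma_s$ has measure $o(1)$. By (9),
$$\int_{\Gamma_s}\lambda^2(s,X(s))\,dv\le CR^3\|\lambda(s)\|_2^2 .$$
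By Hölder's inequality, the remaining region therefore contributes $o(1)$ for fixed $R$. Since $R$ is arbitrary,
$$\sup_t\|g(t)\|_{L^\infty_xL^1_v}=o(1). \tag{25}$$

**Step 2: pointwise bounds.** The function $g$ vanishes at $t=0$ and solves
$$(D_t+\nu+\nu_{f^0})g=Kf^0+Q(f^0,f^0)+\mathcal R',$$
where
$$\mathcal R'=Kg+Q^+(g,f)+Q^+(f^0,g)-\nu_gf+E\cdot v\mu .$$
By (3), Lemma 1(c), (22) and (25), $\|\mathcal R'\|_{\infty,k}=o(1)$.

By (24), $\|\nu_{f^0}\|_\infty$ is integrable in time. So the propagator of the left side obeys (23) with a constant $C_M$. Also by (24), the source $Kf^0+Q(f^0,f^0)$ is bounded by $C_M$ in $L^\infty_k$, and by $C_M(1+t)^{-2}$ in $L^\infty_{k-6}$. Duhamel's formula now gives, for some $C_M\ge M+1$,
$$\|f(t)\|_{\infty,k}\le C_M(1+t)+o(1),\qquad\|f(t)\|_{\infty,k-12}\le C_M(1+t)^{-2}+o(1). \tag{26}$$

**Step 3: conclusion.** Let $\varepsilon_0$ be the constant of Theorem 2 for the weight $k-12$. Choose, in this order:

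1. $T$ such that $C_M(1+T)^{-2}\le\varepsilon_0/2$;
2. $M_1=2C_M(1+T)$;
3. $\varepsilon$ sufficiently small.

Then (21) holds strictly at $t=0$, and it is strictly improved by (22) and (26). By continuity and Lemma 3, the solution exists on $[0,T]$. Again by (22) and (26), $f(T)$ satisfies the hypothesis of Theorem 2 with weight $k-12$. This gives a global solution and the bounds (2) with $\sigma=0$ and $l=k-22$. Nonnegativity follows from Lemma 3(c). This proves (i).

For (ii), it remains to check that $I_\sigma$ is finite for the datum $f(T)$. Let $|\xi|\le1$ and $t\le T$. By duality with $\mathcal Y$, the operator $\mathcal L$ and multiplication by $e^{-it\xi\cdot v}$ are bounded in the norm $|\cdot|_*$. Moreover $|\partial_t\hat E|\le|\hat j|\lesssim|\hat f|_*$. As in (17), the nonlinearity $S=Q(f,f)-E\cdot\nabla_vf$ satisfies
$$|\hat S|_*\lesssim\big(\|f\|_{2,l_1+2}+\|E\|_2\big)^2\lesssim1 .$$
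Gronwall's inequality gives
$$|\hat f(T,\xi)|_*+|\hat E(T,\xi)|\le C(T)\big(|\hat f_0(\xi)|_*+|\hat E_0(\xi)|+1\big).$$
Since $\sigma\le3/2$, the quantity $I_\sigma$ is finite at time $T$. Theorem 2 then gives (ii).

Assertion (iii) is Lemma 3(d). ∎
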